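# One opinion takes over in the rewire-to-same evolving voter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durrett et al. conjectured that in the rewire-to-same evolving voter model one opinion takes over almost the whole network once voting is frequent enough, in contrast with the rewire-to-random model. On $G(n,1/2)$, Basu and Sly proved the rewire-to-random half of this dichotomy and left the rewire-to-same half open. We prove it: for every sufficiently large fixed voting parameter, the final minority has size $O_{\mathbb P}(\sqrt n\log^2 n)$. We also prove takeover on Erdős–Rényi graphs of any polynomial average degree, with a threshold independent of the initial opinions, and we find the limit law of the absorption time.

## 1. Introduction

### The model

Each vertex $i\in[n]$ of a loopless multigraph has an opinion $x_i\in\{0,1\}$. An edge is *discordant* if its endpoints disagree. At each step, choose a uniformly random discordant edge and a uniformly random endpoint $i$ of it, called the root.

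- With probability $\theta$, the root adopts the opinion of the other endpoint (a *vote*).
- Otherwise, the edge is replaced by an edge from $i$ to a uniformly random vertex other than $i$ with opinion $x_i$ (a *rewiring*).

As in [4], multiple edges are allowed. The chain is absorbed when no discordant edge remains or when one opinion is held by a single vertex. Let $\tau$ be the absorption step, $p$ the fraction of vertices with opinion $1$, and $N_*=n\min(p,1-p)$.

This is the *rewire-to-same* model, a two-opinion version of the model of Holme and Newman [8]. In the *rewire-to-random* model, the new endpoint is chosen regardless of its opinion.

### Previous results

From simulations on sparse graphs, Durrett et al. [5] conjectured that the two rules differ qualitatively when voting is frequent. Under rewire-to-random a positive fraction of each opinion should survive, while under rewire-to-same $N_*(\tau)/n$ should tend to $0$.

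The best rigorous results are due to Basu and Sly [4]. They start from $G(n,1/2)$ with independent fair opinions, take $\theta=b/n$, and prove the following with high probability.

1. Under either rule, if $b$ is small, then $\tau<10n^2$ and $N_*(\tau)=(1/2-o(1))n$.
2. Under either rule, for each $\epsilon>0$ there is $b_*(\epsilon)$ such that for $b>b_*(\epsilon)$ the minority fraction reaches $\epsilon$ before absorption.
3. Under rewire-to-random, for every fixed $b$, the minority fraction stays above some $\epsilon_*(b)>0$.

The threshold in item 2 depends on $\epsilon$, so item 2 does not give takeover for any fixed $b$. By item 3, this dependence is unavoidable for any argument that covers both rules. Basu and Sly write that they "cannot prove the contrasting result for the rewire-to-same model as is conjectured in" [5]. The gap is also noted in [6, §4].

Basak, Durrett and Zhang [3] extended the disconnection results behind items 1 and 3 to a rewire-to-random model of average degree $n^\gamma$. They studied the long-lived phase by approximations and simulation. Limit theorems for different co-evolving voter models, in which edges switch on and off, appear in [1, 2].

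### New results

The initial graph is $G(n,L/(n-1))$, and the initial opinions are arbitrary but independent of the graph. Both $L$ and $\theta$ may depend on $n$. Put
$$q=p(1-p),\qquad q_*=L^{-1/2}\log^2 n .$$

**Theorem 1.** For all $\gamma\in(0,1)$ and $\delta\in(0,1/2]$ there is $\beta_0=\beta_0(\gamma,\delta)$ with the following property. Suppose that
$$n^\gamma\le L\le n-1,\qquad \beta_0/L\le\theta\le 1/2 .$$
Then, with probability tending to $1$, the chain is not absorbed before the first step at which $q\le q_*$, and at every earlier step:

- every degree lies between $(1-\delta)L$ and $(1+\delta)L$;
- the number of discordant edges lies between $(1-\delta)nLq$ and $(1+\delta)nLq$.

**Theorem 2.** Assume the hypotheses of Theorem 1 with $\delta=1/2$.

(a) For every $A>0$,
$$\mathbb P\big(N_*(\tau)\ge A\,nL^{-1/2}\log^2n\big)\le 2/A+o(1).$$

(b) If $p(0)\to p_0\in(0,1)$ in probability, then $p(\tau)$ converges in law to a Bernoulli$(p_0)$ variable. Also, $\theta\tau/n^2$ converges in law to the exit time from $(0,1)$ of standard Brownian motion started at $p_0$.

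Taking $L=(n-1)/2$ and $\theta=b/n$ settles the problem left open in [4].

**Corollary.** There is an absolute constant $b_0$ such that, in the rewire-to-same model of Basu and Sly with any fixed $b\ge b_0$,
$$N_*(\tau)=O_{\mathbb P}(\sqrt n\,\log^2n).$$

By item 1, a lower bound on $b$ is necessary. We do not treat bounded average degree, the setting of the simulations in [5]. Nor do we prove that the transition is sharp or that the bound in (a) is optimal.

### Method

We use the dissociated-array viewpoint of Fournier and Zhou [7]. An adaptive edge is a functional of the whole trajectories of its two endpoints and of its own noise. One keeps the dependence on the endpoints, averages out the edge noise, and then averages over one endpoint.

Here the first average produces an array $\overline W$, which we compare with the adjacency matrix in operator norm (Section 4). The second produces a Doeblin minorization that is uniform as the minority fraction becomes small (Section 5). The theorems of [7] concern diffusions on bounded time intervals, so we use their idea but none of their estimates.

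From [4] we take the strategy of stopping when the graph becomes irregular and comparing with a frozen graph over short times. The trace-exponential argument follows the method used in [9, 10].

## 2. Set-up

### Continuous time and notation

Let each oriented discordant edge rewire at rate $1$ and vote at rate $\beta/L$, where $\beta=L\theta/(1-\theta)\in[\beta_0,L]$. The jump chain is the chain above, and the total transition rate is at most $2n^2$. We condition on the initial opinions. We assume $q(0)>q_*$, since otherwise Theorem 1 is trivial.

Products and inequalities between vectors are entrywise, and $\langle f\rangle=n^{-1}\sum_jf_j$. Let $W_{ij}$ be the number of edges between $i$ and $j$, divided by $L$. Let $\mathcal C_i$ be the opinion class of $i$. Define
$$d=W\mathbf 1,\quad Q=W-\operatorname{diag}(d),\quad \xi=x-p,\quad a=|\xi|,\quad \sigma=1-2x,\quad y=W\xi,$$
$$\chi_{ij}=\mathbf 1\{x_i\ne x_j\},\qquad D_i=\sum_jW_{ij}\chi_{ij},\qquad \Delta=\tfrac12\langle D\rangle .$$
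There are $nL\Delta$ discordant edges. Checking the two values of each opinion gives
$$\chi_{ij}=a_i+\sigma_i\xi_j,\quad a_j=2q+(1-2p)\xi_j,\quad a_i(1-a_i)=q,\quad |\mathcal C_i|=n(1-a_i).\tag{1}$$
In particular $q\le a_i\le 1-q$ and $\langle a\rangle=2q$. Also
$$D_i=a_id_i+\sigma_iy_i,\qquad Wa=2qd+(1-2p)y.\tag{2}$$

Vertex $i$ is chosen as a new endpoint at rate $LR_i$, and a pair $i\ne j$ gains edges at rate $L\Gamma_{ij}$, where
$$R_i=\frac{\sum_{j\in\mathcal C_i\setminus\{i\}}D_j}{|\mathcal C_i|-1}=\frac{n\Delta-D_i}{|\mathcal C_i|-1},\qquad \Gamma_{ij}=(1-\chi_{ij})\frac{D_i+D_j}{|\mathcal C_i|-1}.\tag{3}$$

All processes $Z$ below are adapted and absolutely continuous between transitions, and the jump caused by each possible transition is predictable. The *drift* $\mathcal AZ$ is the derivative between transitions plus $\sum(\text{rate})\times(\text{jump})$. The *activity* $\operatorname{act}Z$ is $\sum(\text{rate})\times|\text{jump}|$. Then
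$$\mathcal Ax=\beta Qx,\quad \mathcal Ap=0,\quad \mathcal Ad_i=R_i-D_i,\quad \mathcal AW_{ij}=-2\chi_{ij}W_{ij}+\Gamma_{ij}.\tag{4}$$

### Constants

Set $K=20000$. We choose a small $\varepsilon\le 1/100$, then a large $u\ge1$, and finally $\beta_0$. Put $h=u/\beta$. The choice of $\beta_0$ makes $h$ as small as we wish, and we always assume $Kh\le\varepsilon/3$. Note that $h\ge1/n$.

The letter $C$ and the notation $O(\cdot)$ denote absolute constants, independent of $\gamma,\varepsilon,u,h$. The notation $o(\cdot)$ refers to $n\to\infty$ with $\gamma,\varepsilon,u$ fixed, uniformly in vertices and times.

### Two functionals of the vertex trajectories

The first records the recent history of a vertex:
$$z_i(t)=\int_0^t\kappa(t-r)a_i(r)\,dr,\qquad \kappa(r)=e^{-r/h}(1+r/h)^{-2}.$$
The kernel satisfies $-3\kappa/h\le\kappa'\le-\kappa/h$ and
$$\int_r^\infty\kappa\le h\kappa(r),\qquad \kappa*\kappa\le 8h\kappa .\tag{5}$$
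For the last inequality, split the convolution integral at its midpoint.

The bounds on $\kappa'$ give $0\le z_i\le h$ and $\dot z_i\le a_i-z_i/h$. Hence
$$K\int_s^tz_i\le\varepsilon\int_s^ta_i+\varepsilon .\tag{6}$$
They also give
$$z_i(s)\le e^6z_i(t)\quad\text{and}\quad \int_s^ta_i\le e^6z_i(t)\qquad\text{if }0\le t-s\le2h.\tag{7}$$

The second functional is an array. With $\rho_k=\min(D_k,q)$, define for all $j,k\in[n]$
$$\dot\varphi_{jk}=\rho_k(1-\chi_{jk})-(2\chi_{jk}+q)\varphi_{jk},\qquad\varphi_{jk}(0)=1,\qquad \Phi_k=\langle\varphi_{\cdot k}\rangle .\tag{8}$$
Let $\Psi=\{\mathbf 1,\Phi,\varphi_{\cdot1},\dots,\varphi_{\cdot n}\}$. Each $\psi\in\Psi$ starts at $\mathbf 1$, and its entries lie in $[0,1]$ and are $3$-Lipschitz in time.

### The stopping time

For $i\in[n]$, let $\mu^i$ be the $i$th row of $W$. Put $\mu^0=(1/n,\dots,1/n)$ and $z_0=0$. Let $\zeta$ be the minimum of $n^2$ and the infimum of the times at which one of the following conditions fails.

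- **(H0)** $q>q_*$.
- **(H1)** $1/2\le d_i\le3/2$ for all $i$.
- **(H2)** $W_{ij}\le L^{-1/2}$ for all $i,j$.
- **(H3)** $|\mu^i(\psi\xi)|\le\varepsilon q+Kz_i$ for all $0\le i\le n$ and $\psi\in\Psi$.

We will show that, with high probability, strictly stronger forms of (H1)–(H3) hold before $\zeta$.

### Concentration

We use Bernstein's inequality in the following form [10, Theorem 1.4]. If $X_k$ are independent centered symmetric $m\times m$ matrices with $\|X_k\|\le R$ and $\|\sum\mathbb EX_k^2\|\le v$, then
$$\mathbb P\Big(\big\|\sum X_k\big\|\ge t\Big)\le2m\exp\Big(-\frac{t^2}{2v+2Rt/3}\Big).$$
Apply it with $R=v=1/L$ and $m\in\{1,n\}$, noting that $\mathbb Ey_i(0)=-\xi_i(0)/(n-1)$. With high probability, at time $0$,
$$\|d-\mathbf 1\|_\infty+\|y\|_\infty+\|W-\mathbb EW\|\le C\sqrt{\log n/L}=o(q_*).\tag{9}$$
We condition on an initial graph satisfying (9). Then $\zeta>0$. Since the number of edges is conserved, $\langle d\rangle=1+o(1)$ at all times.

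**Lemma 3.** Let $J>0$ and $\eta\in(0,1]$ be deterministic. Suppose the jumps of $Z$ up to time $\zeta$ have size at most $J$. With probability at least $1-n^{-10}$, for all $s\le t\le\zeta$,
$$\Big|Z(t)-Z(s)-\int_s^t\mathcal AZ\Big|\le\eta\int_s^t\operatorname{act}Z+\frac{CJ\log n}{\eta}.$$
The same holds for a process defined only on a deterministic time interval.

*Proof.* Let $M=Z-\int\mathcal AZ$. Since $e^w-1-w\le w^2$ for $|w|\le1$, the processes
$$\exp\Big(\pm\frac\eta JM-\frac{\eta^2}J\int\operatorname{act}Z\Big),$$
stopped at $\zeta$, are supermartingales. For a fixed stopping time $s$, the maximal inequality gives the claim for all $t$, with failure probability at most $2n^{-20}$.

Apply this at the starting time, at the multiples of $n^{-2}$ in $[0,n^2]$, and at the first $4n^4$ transition times. Except with exponentially small probability, these include all transitions before time $n^2$. Every $s$ then lies at most $n^{-2}$ after one of these times $s'$, with no transition in $(s',s]$. Both $|M(s)-M(s')|$ and $\int_{s'}^s\operatorname{act}Z$ are at most $2J$. ∎

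We apply Lemma 3 to $O(n^9)$ processes in all, specified below, and work on the event that all these applications succeed. Apart from one further concentration estimate in Lemma 7, Sections 3–6 are deterministic on this event. **All statements in those sections concern times before $\zeta$.**

We also use an elementary observation, proved by considering the last upcrossing of the level $c_0$.

> **(★)** Suppose $Y$ has jumps of size at most $J$, that $Y(0)\le c_0+J$, and that $Y(t)-Y(s)\le c_1$ whenever $Y\ge c_0$ on $[s,t]$, where $c_1\ge0$. Then $Y\le c_0+J+c_1$.

## 3. Degrees and the speed of the graph

The process $p$ has jumps $1/n$ and activity $2\beta\Delta\le2\beta$. Lemma 3 with $\eta=\sqrt{\log n/n}$ gives
$$|q(t)-q(s)|\le|p(t)-p(s)|\le o(q_*)\big(1+(t-s)/h\big).\tag{10}$$
By (2), (H1), and (H3) with $\psi=\mathbf 1$,
$$|y|\le\varepsilon q+Kz,\qquad D\le2a+Kz,\qquad Wa\le4q+Kz.\tag{11}$$
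Let $V_i(s,t)$ be the sum over $j$ of the total variations of $W_{ij}$ on $(s,t]$.

**Lemma 4.**

(i) $\langle z\rangle\le3hq$ and $|\Delta-q|\le3\varepsilon q$. Moreover $|R_i-a_i|\le4\varepsilon a_i$.

(ii) $V_i(s,t)\le\int_s^t(16a_i+6Kz_i)+o(q_*)$. If $t-s\le2h$, then $V_i(s,t)\le\frac K2z_i(t)+o(q_*)$.

(iii) $Wz\le Ch(q+z)$.

*Proof.* (i) By (10), $\langle z(t)\rangle=2\int_0^t\kappa(t-r)q(r)\,dr\le3hq(t)$. Symmetry of $W$ gives $\langle d\xi\rangle=\langle y\rangle$, so (1) and (2) yield
$$2\Delta=2q\langle d\rangle+(1-2p)\langle y\rangle+\langle\sigma y\rangle .$$
Thus $|\Delta-q\langle d\rangle|\le\langle|y|\rangle\le\varepsilon q+3Khq\le2\varepsilon q$. Finally, (1) and (3) give $R_i=a_i\Delta/q+O(1/(nq_*))$, and $1/(nq_*)=o(q_*)$.

(ii) A rewiring changes two entries of row $i$ if $i$ is the root. It changes one entry if $i$ is the abandoned endpoint or the new endpoint. Hence the drift and the activity of $V_i(0,\cdot)$ both equal
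$$3D_i+R_i\le8a_i+3Kz_i.\tag{12}$$
Lemma 3 with $\eta=1$ and $J=2/L$ gives the first bound. The second follows from (7), because $(16+12Kh)e^6\le17e^6<K/2$.

(iii) For $r\le t$ we have $W(t)a(r)\le W(r)a(r)+V(r,t)$. By (11) and (ii),
$$W(t)z(t)\le\int_0^t\kappa(t-r)\Big[4q(r)+Kz(r)+\int_r^t(16a+6Kz)+o(q_*)\Big]dr .$$
The first and last terms contribute at most $Chq(t)$, by (10). By Fubini and (5), the middle terms contribute at most $K\,\kappa*z+h\,\kappa*(16a+6Kz)$. This is at most $Chz(t)$, since $\kappa*a=z$ and $\kappa*z\le8hz$. ∎

Write $e_i=\varepsilon a_i+z_i$. For $i\in[n]$, the right side of (H3) is $O(e_i)$. Also $\langle e\rangle=O(\varepsilon q)$.

**Lemma 5.** Fix $i$. Let $Y$ have jumps of size at most $2/L$ and activity at most $C(a_i+z_i)$, and let it satisfy the conclusion of Lemma 3 with $\eta=\varepsilon$. Suppose that $Y(0)\le\varepsilon$ and that
$$\mathcal AY\le-a_iY+Ce_i\quad\text{whenever }Y\ge0 .$$
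Then $Y\le C'\varepsilon$ for an absolute constant $C'$. In particular,
$$|d_i-1|\le C\varepsilon,\qquad D_i=a_i+O(e_i).\tag{13}$$

*Proof.* On an interval where $Y\ge0$, Lemma 3 and (6) give
$$Y(t)-Y(s)\le\int_s^ta_i(C_1\varepsilon-Y)+C_1\varepsilon$$
with an absolute $C_1\ge1$. Apply (★) with $c_0=c_1=C_1\varepsilon$.

By (2), (4) and Lemma 4(i), $\mathcal Ad_i=-a_i(d_i-1)+O(e_i)$. The activity of $d_i$ is bounded by (12). The first assertion therefore applies to $Y=\pm(d_i-1)$. The estimate for $D_i$ then follows from (2). ∎

The relation $R_i\approx a_i$ is specific to the rewire-to-same rule. It says that a minority vertex receives edges as fast as it loses them, however small the minority is.

## 4. Averaging out the edge noise

Define a symmetric matrix $\overline W$ with zero diagonal by
$$\frac{d}{dt}\overline W_{ij}=-2\chi_{ij}\overline W_{ij}+\Gamma_{ij},\qquad \overline W_{ij}(0)=\frac1{n-1}\qquad(i\ne j).$$
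Thus $\overline W_{ij}$ is a deterministic functional of the trajectories of $(x_i,D_i)$, $(x_j,D_j)$ and $p$. Since $\Gamma_{jk}\ge(1-\chi_{jk})\rho_k/n$, comparison with (8) gives
$$\overline W_{jk}\ge\varphi_{jk}/n\qquad(j\ne k).\tag{14}$$

**Lemma 6.** There is $T=C\sqrt L/\log n$ such that $\int_s^t\chi_{ij}\ge\log n$ whenever $i\ne j$ and $t-s\ge T$. Moreover
$$\max_{i,j}\overline W_{ij}\le\Lambda:=\frac{C\sqrt L}{n\log n},\qquad \max_{i,j}W_{ij}=o(L^{-1/2}).$$

*Proof.* The process $\chi_{ij}$ has drift $\beta(D_i+D_j)(1-2\chi_{ij})$ and activity $\beta(D_i+D_j)$. Apply Lemma 3 with $J=1$ and $\eta=1/2$. Since $\beta\ge1$ and $D_i+D_j\le3$, we get
$$\int_s^t(D_i+D_j)\le12\int_s^t\chi_{ij}+C\log n.\tag{15}$$
On the other hand, (2), (11) and (6) give
$$\int_s^tD_i\ge(\tfrac12-2\varepsilon)\int_s^ta_i-\varepsilon\ge \tfrac14q_*(t-s)-1 .$$
This proves the first assertion.

Next, $\Gamma_{ij}\le2(D_i+D_j)/(nq_*)$. The process $W_{ij}$ has jumps $1/L$ and activity $2\chi_{ij}W_{ij}+\Gamma_{ij}$. Lemma 3 with $\eta=1/2$, followed by (15), gives
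$$\begin{aligned}W_{ij}(t)-W_{ij}(s)&\le\int_s^t\big(-\chi_{ij}W_{ij}+\tfrac32\Gamma_{ij}\big)+\frac{C\log n}L\\&\le\int_s^t\chi_{ij}\Big(\frac{36}{nq_*}-W_{ij}\Big)+C\log n\Big(\frac1{nq_*}+\frac1L\Big).\end{aligned}$$
By (★), $W_{ij}\le C\log n\,(1/(nq_*)+1/L)$, which is $o(L^{-1/2})$ since $L\le n$. The same inequalities hold for $\overline W_{ij}$ without the $1/L$ terms, giving $\overline W_{ij}\le C\log n/(nq_*)=\Lambda$. ∎

**Lemma 7.** With high probability, $E=W-\overline W$ satisfies $\|E(t)\|\le CL^{-1/4}$ for all $t<\zeta$.

*Proof.* Let $M$ be the martingale part of $W$, and put $\Sigma=\operatorname{diag}(\sigma)$. Since $-2\chi_{ij}=\sigma_i\sigma_j-1$,
$$dE=(\Sigma E\Sigma-E)\,dt+dM .$$
For each integer $s\in[0,n^2]$, let $E^s$ solve this equation from time $s$ with $E^s(s)=0$. Then
$$E_{ij}(t)-E^s_{ij}(t)=\exp\Big(-2\int_s^t\chi_{ij}\Big)E_{ij}(s).\tag{16}$$

We first bound $E^s$. Let $\lambda=\pm L^{1/4}\log n$ and $F(X)=\operatorname{Tr}e^{\lambda X}$. The function $F$ is convex on symmetric matrices, and $F(\Sigma X\Sigma)=F(X)$. So its derivative at $X$ in the direction $\Sigma X\Sigma-X$ is at most $0$.

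Let $A_{ij}$ be the adjacency matrix of the single edge $ij$. Rewiring $ij$ to $il$ produces the jump $U=(A_{il}-A_{ij})/L$. In the positive semidefinite order, $U^2\preceq2L^{-2}(A_{il}^2+A_{ij}^2)$. Hence
$$\sum(\text{rate})\,U^2\preceq\frac2L\operatorname{diag}(3D+R)\preceq\frac{12}LI .$$
The last step uses only (H1), since $R_i$ is an average of some of the $D_j$.

By the Golden–Thompson inequality, $\operatorname{Tr}e^{\lambda(X+U)}\le\operatorname{Tr}(e^{\lambda X}e^{\lambda U})$. Since $\|\lambda U\|\le1$, it follows that
$$F(X+U)-F(X)-\lambda\operatorname{Tr}(e^{\lambda X}U)\le\lambda^2\operatorname{Tr}(e^{\lambda X}U^2).$$
Therefore $e^{-12\lambda^2(t-s)/L}F(E^s(t))$, stopped at $\zeta$, is a supermartingale started at $n$. We have $\lambda^2(T+1)/L\le C\log n$. The maximal inequality and a union bound over $s$ and the sign of $\lambda$ give, with high probability,
$$\|E^s(t)\|\le C\log n/|\lambda|=CL^{-1/4}\qquad(s\le t\le s+T+1,\ t<\zeta).$$

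It remains to bound the matrix in (16). If $t\ge T$, take $s=\lfloor t-T\rfloor$. By Lemma 6 its entries are at most $n^{-2}$ in absolute value, so its norm is at most $1/n$.

If $t<T$, take $s=0$. Over a time $r$ during which opinions are constant, the damping in (16) acts as $X\mapsto\alpha X+(1-\alpha)\Sigma X\Sigma$, with $\alpha=(1+e^{-2r})/2$. This map does not increase the operator norm, so (9) finishes the proof. ∎

## 5. Mixing, uniformly in the size of the minority

**Lemma 8.** Let $B_{ik}=\sum_jW_{ij}\varphi_{jk}$. If $\varepsilon$ is small enough, then
$$\langle\Phi\rangle\ge1/12,\qquad B_{ik}\ge\tfrac12\Phi_k-C\varepsilon\quad\text{for all }i,k.$$

*Proof.* Average (8) over $j$, using $\chi_{jk}=a_k+\sigma_k\xi_j$ and (H3) for $\mu^0$. This gives
$$\dot\Phi_k=\rho_k(1-a_k)-(2a_k+q)\Phi_k+O(\varepsilon q).\tag{17}$$
By (13), $\rho_k\ge q-Ce_k$. Also $\langle1-a\rangle=1-2q\ge1/2$. By (1) and (H3), $\langle a\Phi\rangle=2q\langle\Phi\rangle+O(\varepsilon q)$. Averaging (17) over $k$ therefore gives
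$$\frac d{dt}\langle\Phi\rangle\ge q\big(\tfrac12-5\langle\Phi\rangle-C\varepsilon\big).$$
Since $\langle\Phi(0)\rangle=1$, the first claim follows.

The drift of $B_{ik}$ has three parts:
$$\mathcal AB_{ik}=\sum_jW_{ij}\dot\varphi_{jk}-2\sum_jW_{ij}\chi_{ij}\varphi_{jk}+\sum_{j\ne i}\Gamma_{ij}\varphi_{jk}.$$
By (1) and (H3) for $\mu^i$, the first two sums satisfy
$$\sum_jW_{ij}\dot\varphi_{jk}=\rho_k(1-a_k)d_i-(2a_k+q)B_{ik}+O(e_i),$$
$$\sum_jW_{ij}\chi_{ij}\varphi_{jk}=a_iB_{ik}+O(e_i).$$

The third sum is at least $D_i$ times the average of $\varphi_{\cdot k}$ over $\mathcal C_i\setminus\{i\}$. By (1), (H3) and $1-a_i\ge q$, the average over $\mathcal C_i$ is
$$\Phi_k-\frac{\sigma_i\langle\varphi_{\cdot k}\xi\rangle}{1-a_i}=\Phi_k+O(\varepsilon).$$
Removing $i$ changes this average by $o(1)$. By (13), the third sum is thus at least $a_i\Phi_k-Ce_i$.

Put $Y=\Phi_k/2-B_{ik}$. Combining these estimates with (17),
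$$\mathcal AY\le\rho_k(1-a_k)(\tfrac12-d_i)-(2a_k+q+2a_i)Y+Ce_i .$$
The first term is nonpositive by (H1), and $Y(0)=1/2-d_i(0)\le0$. The jumps of $Y$ are at most $2/L$, and its activity is bounded by (12). Lemma 5 gives $Y\le C\varepsilon$. ∎

**Lemma 9.** If $\varepsilon$ is small enough, there is $c=c(\gamma)\in(0,1/4]$ such that for all $t<\zeta$, $v\ge0$ and $f\in\mathbb R^n$,
$$\|e^{vQ(t)}f-\langle f\rangle\|_\infty\le4e^{-cv}\|f\|_\infty .$$

*Proof.* All matrices are taken at time $t$. By (14), (H2) and Lemma 8, for a suitable absolute $C$,
$$(W\overline W)_{jk}\ge\frac{(B_{jk}-W_{jk})_+}{n}\ge\nu_k:=\frac{(\Phi_k/2-C\varepsilon)_+}{n},\qquad\sum_k\nu_k\ge\frac1{25}.\tag{18}$$

Fix $i$, and let $\pi_m$ be the $i$th row of $W^m$. By (H1), $2^{-m}\le\|\pi_m\|_1\le2^m$. Take the scalar product of $\pi_{m+1}=\pi_m\overline W+\pi_mE$ with $\pi_{m+1}$. By Lemma 6,
$$\|\pi_{m+1}\|_2^2\le2^{2m+1}\Lambda+\|E\|\,\|\pi_m\|_2\|\pi_{m+1}\|_2 .$$
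Hence $\|\pi_{m+1}\|_2\le2^{m+1}\sqrt\Lambda+\|E\|\,\|\pi_m\|_2$.

Let $\ell=\lceil3/\gamma\rceil$, and let $C_\gamma$ denote constants depending only on $\gamma$. By Lemma 7, $\|E\|^\ell\le C_\gamma n^{-3/4}\le\sqrt\Lambda$. Iterating from $\|\pi_0\|_2=1$ gives $\|\pi_\ell\|_2\le C_\gamma\sqrt\Lambda$. Consequently
$$\|\pi_\ell E\|_1\le\sqrt n\,\|E\|\,\|\pi_\ell\|_2\le C_\gamma(\log n)^{-1/2}=o(1).$$
By (18),
$$\pi_{\ell+1}=\pi_{\ell-1}W\overline W+\pi_\ell E\ge2^{-\ell}\nu-|\pi_\ell E| .$$
So the entrywise minimum of any two rows of $W^{\ell+1}$ has total mass at least $2^{-\ell}/30$.

The matrix $e^Q$ is doubly stochastic. Since $Q+2I\ge W$ entrywise, we have $e^Q\ge e^{-2}W^{\ell+1}/(\ell+1)!$ entrywise. Any two rows of $e^Q$ therefore overlap in mass at least
$$c=\frac{e^{-2}\,2^{-\ell}}{30\,(\ell+1)!}.$$
It follows that $e^Q$ contracts $\max f-\min f$ by the factor $1-c$. The semigroup preserves $\langle f\rangle$, and $(1-c)^{\lfloor v\rfloor}\le2e^{-cv}$. The lemma follows. ∎

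## 6. Improving (H3)

**Lemma 10.** If $u$ is large enough in terms of $\gamma$ and $\varepsilon$, and $h$ is then small enough, we have
$$|\mu^i(\psi\xi)|\le\tfrac12\varepsilon q+Kz_i\qquad(0\le i\le n,\ \psi\in\Psi).$$

*Proof.* Fix $t<\zeta$, $i$ and $\psi$. If $t\ge h$, let $s$ be the multiple of $h$ with $h\le t-s<2h$. If $t<h$, let $s=0$. Let $t'$ be the least multiple of $n^{-2}$ with $t'\ge t$, and put $v=\beta(t'-s)$. Then $v\le3u$, and $v\ge u$ if $t\ge h$.

Freeze the graph and the weights at time $s$:
$$\widehat W=W(s),\qquad S_w=e^{wQ(s)},\qquad\mu=\mu^i(s),\qquad g_j=\mu_j\psi_j(s).$$
The row vector $g$ satisfies $0\le g\le\mu$, and $\mu\mathbf 1\le3/2$. In this proof, $q$ and $z$ without a time argument are evaluated at $t$. Put $G=q+z$, $G_0=q$ and $V_0=0$.

For $r\in[s,t]$, (10) and (7) give $q(r)=(1+o(1))q$ and $z(r)\le e^6z$. By (11) and Lemma 4,
$$\widehat Wa(r)\le W(r)a(r)+V(s,t)\le CG,\qquad \widehat Wz\le W(t)z+hV(s,t)\le ChG.\tag{19}$$
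In particular $\widehat WG\le2G$ when $h$ is small. Entrywise, $\widehat WS_w\le \widehat We^{w\widehat W}=e^{w\widehat W}\widehat W$. Hence for $0\le w\le3u$,
$$\mu a(r)\le CG_i,\qquad\mu S_wa(r)\le Ce^{6u}G_i,\qquad\mu S_wz\le Ce^{6u}hG_i.\tag{20}$$
For $i=0$ these bounds hold because $\mu^0S_w=\mu^0$, $\langle a(r)\rangle=2q(r)$ and $\langle z\rangle\le3hq$.

*Step 1: freezing the weights.* By Lemma 4(ii), (20), and the Lipschitz bound on $\psi$,
$$\big|\mu^i(t)(\psi(t)\xi(t))-g\xi(t)\big|\le V_i(s,t)+6h\,\mu a(t)\le\tfrac K2z_i+(Ch+o(1))G_i.\tag{21}$$

*Step 2: freezing the dynamics.* Consider
$$Z(r)=gS_{\beta(t'-r)}x(r),\qquad s\le r\le \min(t',\zeta).$$
There are $O(n^9)$ such processes as $s,t',i,\psi$ vary. Their jumps are at most $\max_jg_j\le L^{-1/2}$, because $S_w$ is doubly stochastic. By (4),
$$\mathcal AZ(r)=\beta gS_{\beta(t'-r)}\big(Q(r)-Q(s)\big)x(r),\qquad\operatorname{act}Z(r)=\beta gS_{\beta(t'-r)}D(r).$$

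Since $(Qx)_j=\sum_lW_{jl}(x_l-x_j)$, for $r\le t$ we have
$$|(Q(r)-Q(s))x(r)|\le V(s,t)\le Cz+o(q).$$
Thus (20) and (11) give
$$|\mathcal AZ(r)|\le\beta(Ce^{6u}h+o(1))G_i,\qquad \operatorname{act}Z(r)\le C\beta e^{6u}G_i .$$
Apply Lemma 3 with $\eta=(\log n)^{-1/2}$. Since $\beta(t-s)\le2u$ and $L^{-1/2}(\log n)^{3/2}=o(q_*)$, we obtain
$$|Z(t)-Z(s)|\le(Cue^{6u}h+o(1))G_i .$$
Moreover $|Z(t)-gx(t)|\le C\beta n^{-2}=o(q_*)$, and $|p(t)-p(s)|=o(q_*)$. Since $S_v\mathbf 1=\mathbf 1$, it follows that
$$|g\xi(t)-gS_v\xi(s)|\le(Cue^{6u}h+o(1))G_i.\tag{22}$$

*Step 3: relaxation on the frozen graph.* Suppose first that $t<h$. By (9), $\|(Q(0)+I)\xi(0)\|_\infty=o(q_*)$. Variation of constants gives $\|S_v\xi(0)-e^{-v}\xi(0)\|_\infty=o(q_*)$. Here $g=\mu^i(0)$, so (9) gives $gS_v\xi(0)=o(q_*)$.

Now suppose that $t\ge h$, and put $H=\operatorname{diag}(d(s))$. Duhamel's formula gives
$$S_v\xi(s)=e^{-vH}\xi(s)+\int_0^vS_{v-w}f_w\,dw,\qquad f_w=\widehat We^{-wH}\xi(s).$$
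The left side has mean zero, so we may subtract from each term on the right its own mean. By (H1) and (20), the centered first term contributes at most $Ce^{-v/2}G_i$ to $|gS_v\xi(s)|$.

By (H1) and (19), $|f_w|\le Ce^{-w/2}(q+z)$. Write $f_w=f'_w+f''_w$ with
$$|f'_w|\le Ce^{-w/2}q,\qquad|f''_w|\le Ce^{-w/2}z .$$
Lemma 9 gives
$$\big|g\big(S_{v-w}f'_w-\langle f'_w\rangle\mathbf 1\big)\big|\le Ce^{-c(v-w)-w/2}q .$$
By (20) and $\langle z\rangle\le3hq$,
$$\big|g\big(S_{v-w}f''_w-\langle f''_w\rangle\mathbf 1\big)\big|\le Ce^{-w/2}e^{6u}hG_i .$$
Integrate over $w$, using $c\le1/4$ and $v\ge u$. In both cases $t<h$ and $t\ge h$ we have shown
$$|gS_v\xi(s)|\le(Ce^{-cu}+Ce^{6u}h+o(1))G_i.\tag{23}$$

*Conclusion.* Adding (21), (22) and (23),
$$|\mu^i(t)(\psi(t)\xi(t))|\le\tfrac K2z_i+\big(Ce^{-cu}+Cue^{6u}h+o(1)\big)(q+z_i).$$
Choose $u$, and then an upper bound for $h$, so that the bracket is at most $\varepsilon/2$ for large $n$. ∎

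## 7. Proofs of the theorems

### Proof of Theorem 1

Choose $\varepsilon$ small enough for Lemmas 8 and 9, and so that both $3\varepsilon$ and the bound $C\varepsilon$ in (13) are at most $\delta/2$. Choose $u$, and then an upper bound $h_0$ for $h$ that meets all the requirements above. Set $\beta_0=u/h_0$. These choices depend only on $\gamma$ and $\delta$.

With high probability, (13), Lemma 6 and Lemma 10 hold throughout $[0,\zeta)$. They improve (H1), (H2) and (H3) respectively.

A transition at time $\zeta$ changes $d_i$ and $W_{ij}$ by at most $1/L$, and $q$ by at most $1/n$. It changes $\mu^i(\psi\xi)$ by $O(L^{-1/2})=o(q_*)$. The processes $z$ and $\psi$ are continuous. So (H1)–(H3) hold with strict inequalities at time $\zeta$. By right continuity, either $q(\zeta)\le q_*$ or $\zeta=n^2$.

Suppose $\zeta=n^2$. By Lemma 4(i), votes occur at rate $2\beta n\Delta\ge nq_*\ge\sqrt n$ throughout $[0,n^2)$. Outside an event of probability $o(1)$, there are then at least $n^{5/2}/2$ votes before $np$ hits $\{0,n\}$. But $np$, observed at votes, is a simple symmetric random walk, whose expected time to hit $\{0,n\}$ is at most $n^2/4$. By Markov's inequality, this case has probability $o(1)$.

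Thus, with high probability, $\zeta$ is the first time at which $q\le q_*$. Before $\zeta$, both opinion classes have at least $nq_*>1$ vertices and $\Delta\ge q/2>0$, so the chain is not absorbed. The bounds on degrees and on discordant edges are (13) and Lemma 4(i). ∎

### Proof of Theorem 2

Return to discrete time. Until absorption, the increments of $np$ are independent, equal to $\pm1$ with probability $\theta/2$ each and to $0$ otherwise. Extend this walk beyond $\tau$ using independent increments. Let $\tau_-$ be the first step at which it has $q\le q_*$, and let $\tau_+$ be the first step at which it hits $\{0,n\}$. By Theorem 1, $\tau_-\le\tau\le\tau_+$ with high probability.

(a) At step $\tau_-$, the minority opinion has at most $2nq_*$ holders. From then until $\tau_+$, the number of holders of that opinion is a nonnegative martingale. By the maximal inequality, it reaches $Anq_*$ with probability at most $2/A$.

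(b) By Donsker's theorem, the extended process $p(\lfloor tn^2/\theta\rfloor)$ converges to standard Brownian motion started at $p_0$. Since $q_*\to0$, both $\theta\tau_-/n^2$ and $\theta\tau_+/n^2$ converge in law to its exit time from $(0,1)$. Hence so does $\theta\tau/n^2$.

Finally, (a) gives $\min(p(\tau),1-p(\tau))\to0$ in probability, and optional stopping gives $\mathbb Ep(\tau)\to p_0$. Thus $p(\tau)$ converges in law to a Bernoulli$(p_0)$ variable. ∎
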